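\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\O{\Omega}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\bs{{\boldsymbol s}}
\def\bS{{\boldsymbol S}}
\def\bq{{\boldsymbol q}}
\def\bz{{\boldsymbol z}}
\def\bZ{{\boldsymbol Z}}
\def\bw{{\boldsymbol w}}
\def\bu{{\boldsymbol u}}
\def\bc{{\boldsymbol c}}
\def\be{{\boldsymbol e}}
\def\bn{{\boldsymbol n}}
\def\bg{{\boldsymbol g}}
\def\br{{\boldsymbol r}}
\def\bF{{\boldsymbol F}}
\def\bW{{\boldsymbol W}}
\def\ba{{\boldsymbol\alpha}}
\def\bpi{{\boldsymbol\pi}}
\def\bzeta{{\boldsymbol\zeta}}
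\def\bbA{{\mathbb A}}
\def\bbB{{\mathbb B}}
\def\bbD{{\mathbb D}}
\def\bbG{{\mathbb G}}
\def\bbM{{\mathbb M}}
\def\Ee{\mathcal{E}}
\def\Hh{\mathcal{H}}
\def\Nn{\mathcal{N}}
\def\Oo{\mathcal{O}}
\def\Do{\Delta^{\!\circ}}

\begin{document}

\title[Non-uniqueness for multiphase flows in porous media]{Three or more immiscible phases in a porous medium: non-uniqueness for arbitrary relative permeabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniqueness can fail for the Darcy--Muskat system with three or more incompressible immiscible phases, even in a homogeneous one-dimensional medium and with a smooth, uniformly convex capillary energy. This happens for every choice of the viscosities and relative permeabilities, and for capillary pressures uniformly close to any given law with a convex potential. From one piecewise constant state with an arbitrarily small jump, we construct two solutions that are smooth for positive times, keep all saturations away from zero, and satisfy the energy dissipation equality. The phenomenon is stable under perturbation of the data. For linear relative permeabilities the system is a Wasserstein gradient flow. Both solutions are then generalized minimizing movements, and there is a continuum of those.
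\end{abstract}

\maketitle

\noindent
{\small {\bf Keywords.}
Multiphase porous media flows, non-uniqueness, self-similar solutions, cross-diffusion, Wasserstein gradient flows
\vspace{5pt}

\noindent
{\bf AMS subject classification.}
35A02, 35C06, 35K40, 49Q22, 76S05
}

\tableofcontents

\section{Introduction}

\subsection{The Darcy--Muskat system}

Let $N+1$ incompressible immiscible phases, with saturations $s_0,\dots,s_N$ and pressures $p_0,\dots,p_N$, fill a bounded porous medium $\O\subset\R^d$. Since our purpose is to disprove uniqueness, we work in the simplest situation: there is no gravity, and the porosity and the permeability are constants, normalized to $1$. The saturations add up to $1$, so the composition of the mixture is the vector
$$
\bs=(s_1,\dots,s_N)\in\Delta=\Big\{\bs\in\R_+^N\ \Big|\ s_0:=1-\sum_{i=1}^N s_i\ge0\Big\}.
$$
We write $\Do$ for the interior of $\Delta$. In $Q=\O\times(0,T)$, volume balance and Darcy's law read
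\begin{equation}\label{eq:darcy}
\p_t s_i=\operatorname{div}\big(\lambda_i(\bs)\nabla p_i\big),\qquad 0\le i\le N,
\end{equation}
with no flux across $\p\O$. The pressures are linked by the capillary relations
\begin{equation}\label{eq:capi}
p_i-p_0=\pi_i(\bs),\qquad 1\le i\le N,\qquad\text{where }\bpi=(\pi_1,\dots,\pi_N)=\nabla\Pi .
\end{equation}

The mobility $\lambda_i$ is the relative permeability of phase $i$ divided by its viscosity $\mu_i$. We only ask that
\begin{equation}\label{eq:H}
\lambda_i\in C(\Delta;\R_+)\cap C^\infty(\Do),\qquad \lambda_i(\bs)=0\iff s_i=0 .
\end{equation}
This covers the linear laws $s_i/\mu_i$, the power laws of Corey type, and laws depending on all the saturations. A capillary energy $\Pi$ is called \emph{admissible} if it is smooth in $\Do$ with a positive definite Hessian. It is called \emph{regular} if this holds up to the boundary of $\Delta$. We use the notion of solution of Canc\`es, Gallou\"et, and Monsaingeon~\cite{CGM17}.

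\begin{Def}[Weak solution]\label{Def:weak}
A measurable map $\bs:Q\to\Delta$ is a weak solution with initial datum $\bs^0$ if there are pressures $p_i\in L^2((0,T);H^1(\O))$ satisfying \eqref{eq:capi} a.e. and
$$
\iint_Q\big(s_i\,\p_t\phi-\lambda_i(\bs)\nabla p_i\cdot\nabla\phi\big)\d x\d t+\int_\O s_i^0\,\phi(\cdot,0)\d x=0
$$
for $0\le i\le N$ and every $\phi\in C_c^\infty(\ov\O\times[0,T))$.
\end{Def}

\subsection{Gradient flow structure and self-similar flows}

\subsubsection{Energy and minimizing movements}
Smooth solutions dissipate the energy $\Ee(\bs)=\int_\O\Pi(\bs)\d x$ according to
\begin{equation}\label{eq:EDE}
\Ee(\bs(t))+\sum_{i=0}^N\int_0^t\!\!\int_\O\lambda_i(\bs)|\nabla p_i|^2\d x\d t'=\Ee(\bs^0).
\end{equation}
When $\lambda_i=s_i/\mu_i$, the system is the gradient flow of $\Ee$ for the distance given by $\bW^2(\bs,\hat\bs)=\sum_{i=0}^N\mu_iW_2^2(s_i,\hat s_i)$, where $W_2$ is the quadratic Wasserstein distance. The associated JKO scheme~\cite{JKO98} with step $\tau$ is
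\begin{equation}\label{eq:JKO}
\bs^n=\operatorname*{Argmin}_{\bs}\Big(\frac{\bW^2(\bs,\bs^{n-1})}{2\tau}+\Ee(\bs)\Big),
\end{equation}
where $\bs:\O\to\Delta$ ranges over the configurations with the same phase volumes as $\bs^0$. We denote by $J_\tau[\bs^0]$ the function equal to $\bs^n$ for $t\in((n-1)\tau,n\tau]$. For regular $\Pi$, the main theorem of~\cite{CGM17} says that $J_\tau[\bs^0]$ converges to a weak solution along a subsequence. As in \cite[Definition 2.0.6]{AGS08}, we let the starting point of the scheme depend on the step.

\begin{Def}\label{Def:GMM}
A weak solution with datum $\bs^0$ is a generalized minimizing movement if it is the limit in $L^1(Q)$ of $J_{\tau_m}[\bs^0_m]$, where $\tau_m\to0$ and the data $\bs_m^0$ have the phase volumes of $\bs^0$ and converge to $\bs^0$ in $L^1(\O)$.
\end{Def}

\subsubsection{One-dimensional flows and profiles}
In one dimension, the fluxes $q_i=-\lambda_i\p_xp_i$ add up to zero. With $\bq=(q_1,\dots,q_N)$, the relations~\eqref{eq:capi} give $\p_x\bpi(\bs)=-\bbG(\bs)\bq$, where
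$$
\bbG(\bs)=\operatorname{diag}\Big(\frac1{\lambda_1(\bs)},\dots,\frac1{\lambda_N(\bs)}\Big)+\frac{{\bf 1}\otimes{\bf 1}}{\lambda_0(\bs)},\qquad{\bf 1}=(1,\dots,1).
$$
This matrix is symmetric and positive definite in $\Do$. Setting $\bbM=\bbG^{-1}$ and $\bbD=\bbM\,D^2\Pi$, we obtain
\begin{equation}\label{eq:1D}
\p_t\bs=\p_x\big(\bbM(\bs)\p_x\bpi(\bs)\big)=\p_x\big(\bbD(\bs)\p_x\bs\big).
\end{equation}
The matrix $\bbD$ is diagonalizable with positive eigenvalues. A \emph{profile} from $\bs^-\in\Do$ to $\bs^+\in\Do$ is a smooth map $\bS:\R\to\Do$ such that
\begin{equation}\label{eq:profile}
\big(\bbD(\bS)\bS'\big)'+\frac y2\,\bS'=0,\qquad \bS(\pm\infty)=\bs^\pm .
\end{equation}
Then $\bS(x/\sqrt t)$ solves~\eqref{eq:1D} on the line, with datum $\bs^-$ for $x<0$ and $\bs^+$ for $x>0$.

\subsection{Main results}

From now on $\O=(-1,1)\times\O'$, where $\O'\subset\R^{d-1}$ is bounded and open, and $\O=(-1,1)$ if $d=1$. The initial datum is
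\begin{equation}\label{eq:riemann}
\bs^0(x)=\bs^-\ \text{ if }x_1<0,\qquad \bs^0(x)=\bs^+\ \text{ if }x_1>0 .
\end{equation}

\begin{thm}\label{thm:main}
Let $N\ge2$, let the mobilities satisfy~\eqref{eq:H}, let $\Pi_0$ be admissible, and let $\delta>0$. There exist a closed ball $B\subset\Do$ of radius at most $\delta$, two states $\bs^\pm\in B$, and an admissible energy $\Pi$ with
\begin{equation}\label{eq:close}
\Pi=\Pi_0\ \text{ outside }B,\qquad|\nabla\Pi-\nabla\Pi_0|\le\delta\ \text{ in }B,
\end{equation}
for which the following holds.
\begin{enumerate}[(i)]
\item There are two distinct profiles from $\bs^-$ to $\bs^+$ with values in $B$.
\item For some $T>0$ and in every dimension $d\ge1$, there are two distinct weak solutions $\bs^a,\bs^b$ with datum~\eqref{eq:riemann}. They take their values in $B$, are smooth in $\ov\O\times(0,T]$, belong to $C([0,T];L^1(\O))$, and satisfy~\eqref{eq:EDE}.
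\item Statements (i) and (ii) persist under small perturbations of $\bs^\pm$, of the mobilities in $C^0(B)$, and of $\Pi$ in $C^2(B)$, within the classes above.
\end{enumerate}
\end{thm}

By~\eqref{eq:close}, $\Pi$ is regular whenever $\Pi_0$ is. In particular, uniqueness fails for the model of~\cite{CGM17}. Its variational structure does not single out a solution either.

\begin{thm}\label{thm:JKO}
In Theorem~\ref{thm:main}, let $d=1$, let $\lambda_i=s_i/\mu_i$, and let $\Pi_0$ be regular. For $T$ small enough, both $\bs^a$ and $\bs^b$ are generalized minimizing movements. Moreover, there is a continuum of distinct generalized minimizing movements with datum~\eqref{eq:riemann}.
\end{thm}

\begin{rem}
The smooth data $\bs^a(t_0)$ and $\bs^b(t_0)$ become arbitrarily close in $L^1(\O)$ as $t_0\to0$, while the classical solutions issued from them stay apart. Hence there is no stability estimate in $L^1$ or in $\bW$ that is uniform over smooth solutions with values in $B$. In particular, the flow of~\cite{CGM17} need not satisfy any contraction estimate with a factor $e^{Ct}$.
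\end{rem}

\begin{rem}\label{rem:limits}
Three phases are needed in one dimension. For $N=1$, \eqref{eq:1D} is a scalar filtration equation $\p_ts=\p_x^2\varphi(s)$, for which uniqueness is classical. Let us also say what is not proved. The datum~\eqref{eq:riemann} is discontinuous, and we do not claim that a singularity can form from smooth data. The perturbation~\eqref{eq:close} is small for the capillary pressures but not for their derivatives. Thus uniqueness remains open for a specific law, for instance one of Leverett type $\pi_i=\pi_i(s_i)$, although it fails for laws arbitrarily close to it.
\end{rem}

\subsection{Aim of the paper and earlier work}

For two phases, the global pressure of~\cite{CJ86} leads to a well-developed existence theory, and uniqueness is known under additional regularity assumptions, see~\cite{Chen01,CKLSZ26}. For three phases, existence was first proved under structural conditions tying the capillary pressures to the mobilities. These are the total differential condition~\cite{FS93} and the triangularity of the diffusion matrix~\cite{FrSh03,Sh07}. The paper~\cite{CGM17} removed such conditions for linear relative permeabilities. It showed that convexity of $\Pi$ is enough for existence with any number of phases, and it left uniqueness open. Our aim is to decide whether convexity is also enough for uniqueness. The answer is negative, whatever the relative permeabilities are.

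There were reasons to expect the opposite. If $\bbM$ is constant, then \eqref{eq:1D} is a contraction in an $H^{-1}$ norm for every convex $\Pi$. Mielke and Schindler~\cite{MS23} proved that profiles are unique for systems $\p_t\bu=\p_x^2A(\bu)$ with a strongly monotone Lipschitz map $A$. For two phases, self-similar solutions are the standard description of capillary imbibition and redistribution~\cite{McS90,vDdN98}. For cross-diffusion systems with an entropy, however, the general results are of weak--strong type~\cite{LM22,GHJ26}, and they do not apply to the datum~\eqref{eq:riemann}.

The closest counterexamples we know are of two kinds. M\"uller, Rieger, and \v{S}ver\'ak~\cite{MRS05} built non-unique, nowhere smooth solutions for the gradient flow of a quasiconvex functional that is not convex. Carrillo, J\"ungel, Skrzeczkowski, and Yao~\cite{CJSY26} and Elbar and Parker~\cite{EP26} proved non-uniqueness for two species with a common pressure and different drifts. There the diffusion matrix has rank one, and one of the two solutions keeps a sharp interface. In Theorem~\ref{thm:main} the mobilities are prescribed, the system is uniformly parabolic on the range of the solutions, and both solutions are smooth. We also mention the multiple self-similar solutions of finite mass found by Lauren\c{c}ot and Matioc~\cite{LM17} for the thin film Muskat problem, which start from Dirac masses, and the multiple Riemann solutions of~\cite{AMPZ96} for first order conservation laws.

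The idea of deriving non-uniqueness from several expanding self-similar solutions is well known. See Jia and \v{S}ver\'ak~\cite{JS15} for the Navier--Stokes equations, Germain, Ghoul, and Miura~\cite{GGM17} for the harmonic map flow, and~\cite{ABC23} for a localization to bounded domains. The difficulty is to produce the two profiles when only the convex function $\Pi$ is at our disposal.

We do so as follows. Near the interface, $\Pi$ is almost piecewise affine, so the saturations are almost piecewise constant and \eqref{eq:profile} becomes an algebraic problem. Away from the interface, $\Pi$ is very stiff, so the far field imposes the flux on both sides. The imposed fluxes force the transition between the two sides to contain a thin layer of a third composition, and we provide two candidates for it. Convexity tends to exclude one of them, since at the pressures required by one layer the other composition may have lower energy. The nonlinearity of the mobilities lets us make the pressure gradient in the direction of the jump almost vanish in one of the layers, and this removes the conflict.

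\smallskip
The paper is organized as follows. Section~\ref{sec:flux} extracts from~\eqref{eq:H} the one property of the mobilities that we use. In Section~\ref{sec:affine} we compute two explicit solutions for a piecewise affine energy. In Section~\ref{sec:smooth} we show by a degree argument that both survive when the energy is made smooth and uniformly convex. Section~\ref{sec:bounded} passes to bounded domains and to minimizing movements. Appendix~\ref{app:tail} contains a lemma on the behaviour of profiles at infinity.

\section{A nearly stalled front}\label{sec:flux}

The goal of this section is to find a straight front along which the relevant component of the pressure gradient is positive, but very small at an interior point.

\subsection{The fractional flow is not affine}
The function $f$ below plays the role of the Buckley--Leverett fractional flow along a segment of $\Delta$.

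\begin{lem}\label{lem:bend}
If $N\ge2$ and \eqref{eq:H} holds, there exist $\bs_\star\in\Do$ and $\be,\bn\in\R^N\setminus\{0\}$ such that
$$
f(\sigma)=\frac{\bn\cdot\bbG(\bs_\star+\sigma\be)\be}{\be\cdot\bbG(\bs_\star+\sigma\be)\be}
\qquad\text{satisfies}\qquad f''(0)>0 .
$$
\end{lem}

\begin{proof}
Suppose not. Since $\bn$ can be replaced by $-\bn$, the vector
$$
\boldsymbol\theta(\sigma)=\frac{\bbG(\bs+\sigma\be)\be}{\be\cdot\bbG(\bs+\sigma\be)\be}
$$
is then an affine function of $\sigma$ for all $\bs\in\Do$ and $\be\neq0$. Let $\bs$ be the midpoint of a segment joining the relative interiors of the faces $\{s_1=0\}$ and $\{s_2=0\}$. For all $\be$ in a non-empty open set, the line $\bs+\sigma\be$ leaves $\Delta$ through these two relative interiors, at $\sigma_j=-s_j/e_j$, $j=1,2$.

As $\sigma\to\sigma_j$, the mobility $\lambda_j$ tends to $0$ while the others stay bounded from below. Hence $\boldsymbol\theta(\sigma)$ tends to the $j$-th vector of the canonical basis divided by $e_j$. Linear interpolation between $\sigma_1$ and $\sigma_2$ gives
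$$
\boldsymbol\theta(0)=\frac{(-s_2,s_1,0,\dots,0)}{e_1e_2(\sigma_2-\sigma_1)} .
$$
So the invertible matrix $\bbG(\bs)$ maps an open subset of $\R^N$ into a line, which is absurd.
\end{proof}

The form of $\bbG$ is not used again in the construction of the profiles. Statement (i) of Theorem~\ref{thm:main} therefore holds for every system~\eqref{eq:1D} with a smooth symmetric positive definite $\bbM$ for which the conclusion of Lemma~\ref{lem:bend} is true.

\subsection{Choice of the flux and of the speed}

\begin{coro}\label{coro:W}
Let $U\subset\Do$ be an open ball centered at $\bs_\star$. There exist linearly independent vectors $\be,\bn$, a vector $\bq^L$, and a number $\xi$ such that $\bs_\star+\be\in U$ and such that
$$
W(\sigma)=-\be\cdot\bbG(\bs_\star+\sigma\be)\Big(\bq^L+\frac\xi2\,\sigma\be\Big)
$$
satisfies
\begin{equation}\label{eq:W}
W>0\ \text{ on }[0,1],\qquad 16\,W(\tfrac13)<W(\tfrac23).
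\end{equation}
\end{coro}

\begin{proof}
Multiply the vector $\be$ of Lemma~\ref{lem:bend} by a small positive number. Then $\bs_\star+\be\in U$ and $f$ is strictly convex on $[0,1]$. As $f$ is not constant, $\be$ and $\bn$ are independent. For $\bq^L=\beta\be-\bn$ we have
$$
W(\sigma)=\big(\be\cdot\bbG(\bs_\star+\sigma\be)\be\big)\Big(f(\sigma)-\beta-\frac\xi2\sigma\Big).
$$
Choose the line $\beta+\xi\sigma/2$ parallel to the tangent to $f$ at $\frac13$ and slightly below it.
\end{proof}

\section{Two solutions for a piecewise affine energy}\label{sec:affine}

It is convenient to work with the Legendre transform $\Phi$ of the energy and with the capillary pressure $\bz=\bpi(\bS)$. The differential equation in~\eqref{eq:profile} becomes
\begin{equation}\label{eq:zq}
\bz'=-\bbG(\bS)\bq,\qquad\bq'=\frac y2\,\bS',\qquad\bS=\nabla\Phi(\bz).
\end{equation}
In this section $\Phi$ is the maximum of four affine functions. Then $\bS$ and $\bq$ are piecewise constant, and a jump $[\bS]$ at $y$ produces the jump $\frac y2[\bS]$ of $\bq$.

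\subsection{Four states and broken lines}

We keep the objects of Corollary~\ref{coro:W} and set $V=\operatorname{span}(\be,\bn)$. Let
$$
(\sigma_a,h_a)=(\tfrac23,1),\qquad(\sigma_b,h_b)=(\tfrac13,\tfrac14),\qquad
d_a=\tfrac29W(\tfrac23),\qquad d_b=\tfrac89W(\tfrac13).
$$
By~\eqref{eq:W},
\begin{equation}\label{eq:dd}
0<4d_b<d_a .
\end{equation}
For small $\eps>0$, the four states
$$
\bc^L=\bs_\star,\qquad\bc^R=\bs_\star+\be,\qquad\bc^k=\bs_\star+\sigma_k\be+\eps h_k\bn\quad(k=a,b)
$$
belong to $U$. We write $\bbG_j=\bbG(\bc^j)$ and $\bbM_j=\bbG_j^{-1}$. Define
$$
v_j(\bz)=\bc^j\cdot\bz\quad(j=L,R,a),\qquad v_b(\bz)=\bc^b\cdot\bz+\eps d_b .
$$
The cell $C_j$ is the open set where $v_j$ is strictly larger than the three other functions. The flux to be reached on the right is
$$
\bq^R=\bq^L+\frac\xi2\,\be-\frac{\eps^2}2\,\bn .
$$

Let $k\in\{a,b\}$, and let $k'$ be the other element of $\{a,b\}$. Given $\ba\in\R^N$ and $y_1<y_2$, set
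$$
\bq^k=\bq^L+\frac{y_1}2(\bc^k-\bc^L),\qquad\wt\bq=\bq^k+\frac{y_2}2(\bc^R-\bc^k).
$$
The associated \emph{broken line of type $k$} is the continuous path $\bz$ such that
\begin{equation}\label{eq:broken}
\begin{cases}
\bz(y)=\ba-y\,\bbG_L\bq^L&\text{for }y\le y_1,\\
\bz'(y)=-\bbG_k\bq^k&\text{for }y_1<y<y_2,\\
\bz(y)=\wt\ba-y\,\bbG_R\wt\bq&\text{for }y\ge y_2 .
\end{cases}
\end{equation}
The last line defines $\wt\ba$. We call the broken line \emph{consistent} if it satisfies the equalities
\begin{equation}\label{eq:C0}
v_k(\bz(y_1))=v_L(\bz(y_1)),\qquad v_k(\bz(y_2))=v_R(\bz(y_2))
\end{equation}
and the following strict inequalities:
\begin{enumerate}
\item[(C1)] $v_{k'}<v_k$ at $\bz(y_1)$ and at $\bz(y_2)$;
\item[(C2)] $-(\bc^k-\bc^L)\cdot\bbG(\bs)\big(\bq^L+\frac{y_1}2(\bs-\bc^L)\big)>0$ for $\bs\in[\bc^L,\bc^k]$, and\\
$-(\bc^R-\bc^k)\cdot\bbG(\bs)\big(\bq^k+\frac{y_2}2(\bs-\bc^k)\big)>0$ for $\bs\in[\bc^k,\bc^R]$;
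\item[(C3)] $-(\bc^j-\bc^L)\cdot\bbG_L\bq^L>0$ for $j\ne L$, and $-(\bc^R-\bc^j)\cdot\bbG_R\wt\bq>0$ for $j\neq R$.
\end{enumerate}
By (C2) with $\bs=\bc^k$, both $v_k-v_L$ and $v_R-v_k$ increase along the middle segment. By (C1), $v_{k'}<v_k$ on the whole of that segment. Together with (C3), this shows that a consistent broken line lies in $C_L$ for $y<y_1$, in $C_k$ for $y_1<y<y_2$, and in $C_R$ for $y>y_2$. At $y_1$ and $y_2$, only the two functions in~\eqref{eq:C0} achieve the maximum. A consistent broken line thus solves~\eqref{eq:zq} with $\Phi=\max_jv_j$.

\subsection{Both types reach the same flux}

The next lemma is the core of the paper.

\begin{lem}\label{lem:two}
If $\eps$ is small enough, then for each $k\in\{a,b\}$ there is a consistent broken line of type $k$ with $\wt\bq=\bq^R$ and $y_1<\xi<y_2$.
\end{lem}

\begin{proof}
Take
$$
y_1=\xi-\frac{(1-\sigma_k)\eps}{h_k},\qquad y_2=\xi+\frac{\sigma_k\eps}{h_k}.
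$$
Then
$$
\wt\bq-\bq^L=\tfrac12\big(\sigma_ky_1+(1-\sigma_k)y_2\big)\be-\tfrac12(y_2-y_1)\eps h_k\bn=\bq^R-\bq^L .
$$
As $\eps\to0$, the quantities in (C2) and (C3) converge uniformly to positive multiples of values of $W$ on $[0,1]$. So (C2) and (C3) hold for small $\eps$.

The vectors $\bc^k-\bc^L$ and $\bc^R-\bc^k$ form a basis of $V$. Hence~\eqref{eq:C0} is a linear system that determines the orthogonal projection of $\ba$ on $V$. We choose $\ba$ accordingly, and it remains to check (C1). In the coordinates $\ell=\be\cdot\bz/\eps$ and $m=\bn\cdot\bz$,
$$
\frac{v_R-v_L}\eps=\ell,\qquad\frac{v_a-v_L}\eps=\frac23\ell+m,\qquad\frac{v_b-v_L}\eps=\frac13\ell+\frac14m+d_b .
$$
Let $(\ell_i,m_i)$ be the coordinates of $\bz(y_i)$. By~\eqref{eq:broken},
$$
\ell_2-\ell_1=\frac{W(\sigma_k)}{h_k}+O(\eps)=\frac92\,d_k+O(\eps),\qquad m_2-m_1=O(\eps).
$$
We solve these two equations together with~\eqref{eq:C0}. The values below are exact up to $O(\eps)$.

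For $k=a$, we find $m_1=m_2=d_a$, $\ell_1=-\frac32d_a$, and $\ell_2=3d_a$. Thus $(v_b-v_a)/\eps$ equals $d_b-\frac14d_a$ at $\bz(y_1)$ and $d_b-\frac74d_a$ at $\bz(y_2)$.

For $k=b$, we find $m_1=m_2=0$, $\ell_1=-3d_b$, and $\ell_2=\frac32d_b$. Thus $(v_a-v_b)/\eps$ equals $-2d_b$ at $\bz(y_1)$ and $-\frac12d_b$ at $\bz(y_2)$.

These four numbers are negative by~\eqref{eq:dd}.
\end{proof}

\subsection{Non-degeneracy}

We fix $\eps$ from now on. Let $P$ and $P^\perp$ be the orthogonal projections on $V$ and $V^\perp$. For three phases, $P^\perp=0$.

Near a broken line of Lemma~\ref{lem:two}, condition (C2) allows us to solve~\eqref{eq:C0} first for $y_1$ and then for $y_2$, as smooth functions of $\ba$. The resulting broken lines are still consistent, since (C1)--(C3) are open conditions. So $\wt\bq$ and $\wt\ba$ are smooth functions of $\ba$. Adding a vector of $V^\perp$ to $\ba$ does not change the differences $v_i-v_j$ along the path. It therefore leaves $y_1$, $y_2$, and $\wt\bq$ unchanged, and it adds the same vector to $\wt\ba$. Define
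\begin{equation}\label{eq:F0}
\bF_0(\ba)=\big(\wt\bq(\ba)-\bq^R\big)-\frac1{\sqrt\pi}P^\perp\big(\bbM_L\ba+\bbM_R\wt\ba(\ba)\big).
\end{equation}
The first term lies in $V$. The second one will come from the far field.

\begin{lem}\label{lem:nondeg}
For each type $k\in\{a,b\}$, the map $\bF_0$ has a zero $\ba^k$ at which its differential is invertible, and whose broken line is as in Lemma~\ref{lem:two}.
\end{lem}

\begin{proof}
Given $(y_1,y_2)$, the linear system~\eqref{eq:C0} returns $P\ba$ as a smooth function of $(y_1,y_2)$. So $P\ba\mapsto(y_1,y_2)$ is a local diffeomorphism. Moreover, $(y_1,y_2)\mapsto\wt\bq$ is an affine bijection from $\R^2$ onto $\bq^L+V$. Hence $P\bF_0$ depends only on $P\ba$, and Lemma~\ref{lem:two} gives it a non-degenerate zero.

For fixed $P\ba$, the map $P^\perp\ba\mapsto P^\perp\bF_0$ is affine. Its linear part is the restriction of $-\pi^{-1/2}P^\perp(\bbM_L+\bbM_R)$ to $V^\perp$, which is negative definite. This map has a unique zero, and the differential of $\bF_0$ there is block triangular with invertible diagonal blocks.
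\end{proof}

We fix a small closed ball $A^k$ centered at $\ba^k$, on which the broken lines are consistent, $y_1<\xi<y_2$, and $\bF_0$ has no other zero. We also fix $y_0$ such that $-y_0<y_1<y_2<y_0$ on $A^k$ for both types.

\section{Passage to a smooth and uniformly convex energy}\label{sec:smooth}

Most of this section is devoted to the following statement.

\begin{prop}\label{prop:smooth}
Let $U\subset\Do$ be an open ball centered at $\bs_\star$. There exist $\Pi_1\in C^\infty(\R^N)$ with a positive definite Hessian and a non-empty open set $\Oo\subset U\times U$ with the following property. For the energy $\Pi_1$, every pair $(\bs^-,\bs^+)\in\Oo$ is joined by two distinct profiles whose ranges are relatively compact in $U$.
\end{prop}

\subsection{The regularized energy}

Let $\rho$ be a smooth even probability density supported in $[-1,1]$. We use the classical regularized maximum
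$$
\max\nolimits_\eta(t_1,\dots,t_n)=\int_{\R^n}\max_j(t_j+\eta r_j)\prod_j\rho(r_j)\d r .
$$
It is smooth and convex, and its partial derivatives are non-negative and add up to $1$. The $j$-th one vanishes where $t_j<\max_it_i-2\eta$. The function equals $t_j$ where $t_j$ exceeds all the other arguments by more than $2\eta$.

For $\kappa>0$, set
$$
u_j(\bz)=v_j(\bz)+\frac{\kappa^2}2\,\bz\cdot\bbM_j\bz,\qquad\Phi_\kappa=\max\nolimits_\kappa(u_L,u_R,u_a,u_b).
$$
Then
\begin{equation}\label{eq:grad}
\nabla\Phi_\kappa(\bz)=\sum_j\theta_j(\bz)\big(\bc^j+\kappa^2\bbM_j\bz\big),\qquad\theta_j\ge0,\quad\sum_j\theta_j=1,
\end{equation}
and $D^2\Phi_\kappa\ge\kappa^2\sum_j\theta_j\bbM_j$. So $\nabla\Phi_\kappa$ is a diffeomorphism of $\R^N$, and the Legendre transform $\Phi_\kappa^*$ is smooth with a positive definite Hessian. We will take $\Pi_1=\Phi_\kappa^*$ for a small $\kappa$. Until the end of \S\ref{ssec:match}, constants do not depend on $\kappa$.

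\subsection{The far field}

Where $\Phi_\kappa=u_j$, the system~\eqref{eq:zq} reads
\begin{equation}\label{eq:cell}
\bz'=-\bbG(\bS)\bq,\qquad\bq'=\frac{\kappa^2y}2\,\bbM_j\bz',\qquad\bS=\bc^j+\kappa^2\bbM_j\bz .
\end{equation}
For bounded data and $|y|\le y_0$, its solutions satisfy
\begin{equation}\label{eq:near}
\bq(y)=\bq(0)+O(\kappa^2),\qquad\bz(y)=\bz(0)-y\,\bbG_j\bq(0)+O(\kappa^2).
\end{equation}
The quadratic part of $u_j$ was chosen so that $\bz$ remains almost straight all the way to infinity. To express this, we set
$$
I(y)=\int_{y_0}^{|y|}e^{-\kappa^2t^2/4}\d t\le\frac{\sqrt\pi}\kappa\qquad\text{for }|y|\ge y_0 .
$$
In the next lemma, the upper signs go with $j=R$ and the lower signs with $j=L$.

\begin{lem}\label{lem:far}
Let $j\in\{L,R\}$ and let $\ba$ range over a bounded set. For small $\kappa$ there is a non-empty open set $\Oo_j\subset U$ such that, for each $\bs^\pm\in\Oo_j$, there is a continuous map
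\begin{equation}\label{eq:g}
\bg_j(\ba)=\bq^j\pm\frac\kappa{\sqrt\pi}\,\bbM_j\ba+O(\kappa^2)
\end{equation}
with the following property. The solution of~\eqref{eq:cell} with $(\bz,\bq)(0)=(\ba,\bg_j(\ba))$ exists for $\pm y\ge0$. It satisfies $\bS=\bc^j+O(\kappa)$, $\bS(\pm\infty)=\bs^\pm$, and
\begin{equation}\label{eq:straight}
\bz(y)=\bz(\pm y_0)\mp I(y)\big(\bbG_j\bq^j+O(\kappa)\big)\qquad\text{for }\pm y\ge y_0 .
\end{equation}
All the error terms are uniform in $\ba$, $y$, and $\bs^\pm$.
\end{lem}

\begin{proof}
In the variables $Y=\kappa y$ and $\bZ=\kappa\bz$, the system is
$$
\frac{{\rm d}\bZ}{{\rm d}Y}=-\bbG(\bc^j+\kappa\bbM_j\bZ)\bq,\qquad
\frac{{\rm d}\bq}{{\rm d}Y}=-\frac Y2\,\bbM_j\bbG(\bc^j+\kappa\bbM_j\bZ)\bq .
$$
It depends smoothly on $\kappa$ near $0$. For $\kappa=0$, its solutions have $\bq=e^{-Y^2/4}\bq(0)$. By Lemma~\ref{lem:tail}, the limit $\bZ(\pm\infty)=\Theta(\kappa,\bZ(0),\bq(0))$ is defined and smooth near $(0,0,\bq^j)$, and
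$$
\Theta(0,\bZ,\bq)=\bZ\mp\sqrt\pi\,\bbG_j\bq .
$$
By the implicit function theorem, the equation $\Theta(\kappa,\bZ,\bq)=\Theta(\kappa,0,\bq^j)+\bzeta$ is solved by a smooth function $\bq=\Gamma(\kappa,\bZ,\bzeta)$ defined near the origin. It satisfies $\Gamma(\kappa,0,0)=\bq^j$ and $\p_\bZ\Gamma(0,0,0)=\pm\bbM_j/\sqrt\pi$. We set
$$
\Oo_j=\Big\{\bc^j+\kappa\bbM_j\big(\Theta(\kappa,0,\bq^j)+\bzeta\big)\ \Big|\ |\bzeta|<\kappa^2\Big\},\qquad\bg_j(\ba)=\Gamma(\kappa,\kappa\ba,\bzeta).
$$
This gives~\eqref{eq:g} and the statements on $\bS$.

The triple $(\kappa,\kappa\ba,\bg_j(\ba))$ is at distance $O(\kappa)$ from $(0,0,\bq^j)$. The bound on derivatives in Lemma~\ref{lem:tail} yields
$$
\bz'(y)=-e^{-\kappa^2y^2/4}\,\bbG_j\bq^j+O\big(\kappa e^{-\gamma\kappa^2y^2}\big)
$$
for some $\gamma>0$. When $\kappa y_0\le1$, both $I(y)$ and $\int_{y_0}^{|y|}e^{-\gamma\kappa^2t^2}\d t$ are comparable to $\min(|y|-y_0,1/\kappa)$. Integration gives~\eqref{eq:straight}.
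\end{proof}

\subsection{Crossing the interfaces}

Fix a type $k$ and a pair $(\bs^-,\bs^+)\in\Oo:=\Oo_L\times\Oo_R$. For $\ba\in A^k$, we define $(\bz_\kappa,\bq_\kappa)$ in three steps.
\begin{itemize}
\item On $(-\infty,-y_0]$, it is the solution of~\eqref{eq:cell} with $j=L$ whose value at $y=0$ is $(\ba,\bg_L(\ba))$.
\item On $[-y_0,y_0]$, it is continued by~\eqref{eq:zq} with $\Phi=\Phi_\kappa$.
\item From $y_0$ on, it is continued by~\eqref{eq:cell} with $j=R$. We also solve this last system backward, and call $(\wt\ba_\kappa,\wt\bq_\kappa)$ its value at $y=0$.
\end{itemize}

\begin{lem}\label{lem:cross}
For small $\kappa$, the pair $(\wt\ba_\kappa,\wt\bq_\kappa)$ is well defined and continuous in $\ba\in A^k$. As $\kappa\to0$, the path $\bz_\kappa$ converges on $[-y_0,y_0]$ to the broken line issued from $\ba$, and $(\wt\ba_\kappa,\wt\bq_\kappa)\to(\wt\ba,\wt\bq)$. Moreover,
\begin{equation}\label{eq:perp}
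P^\perp\wt\bq_\kappa=P^\perp\bg_L(\ba)+O(\kappa^2).
\end{equation}
These statements are uniform in $y$, $\ba$, and $\bs^-$.
\end{lem}

\begin{proof}
In terms of $\bw=\bq-\frac y2\bS$, the system~\eqref{eq:zq} is
\begin{equation}\label{eq:zw}
\bz'=-\bbG(\bS)\Big(\bw+\frac y2\bS\Big),\qquad\bw'=-\frac12\bS,\qquad\bS=\nabla\Phi_\kappa(\bz).
\end{equation}
By~\eqref{eq:grad}, as long as $|\bz_\kappa|\le1/\kappa$, the state $\bS_\kappa$ is within $O(\kappa)$ of the convex hull of the $\bc^j$, which is a compact subset of $U$. So $\bw_\kappa'$ and $\bz_\kappa'$ are bounded. For small $\kappa$, the solution therefore exists on $[-y_0,y_0]$, is bounded and Lipschitz uniformly in $\kappa$, and depends continuously on $\ba$. In particular $P^\perp\bS_\kappa=P^\perp\bs_\star+O(\kappa^2)$. Integrating $\bq'=\frac y2(\bS-\bs_\star)'$ by parts and using~\eqref{eq:near}, we get~\eqref{eq:perp}.

Let $\kappa\to0$ along a sequence, with parameters converging to some $\ba\in A^k$. Let $(\ov\bz,\ov\bw)$ be a uniform limit of $(\bz_\kappa,\bw_\kappa)$. Let $(\bz,\bw)$ correspond to the broken line issued from $\ba$; this pair is continuous. We claim that the two pairs coincide. They do at $-y_0$, by~\eqref{eq:near} and~\eqref{eq:g}. On any interval where $\ov\bz\in C_j$, we have $\bS_\kappa\to\bc^j$, so $(\ov\bz,\ov\bw)$ solves the differential equations in~\eqref{eq:zw} with $\bS=\bc^j$. Hence the two pairs coincide up to $y_1$.

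At $\bz(y_1)$, only $v_L$ and $v_k$ achieve the maximum. So for $|y-y_1|\le r$, with $r$ and $\kappa$ small, $\bS_\kappa(y)$ is within $O(\kappa^2)$ of the segment $[\bc^L,\bc^k]$. Since $\bw(y_1)=\bq^L-\frac{y_1}2\bc^L$, we also have
$$
\bq_\kappa=\bq^L+\frac{y_1}2(\bS_\kappa-\bc^L)+O(r)+o(1).
$$
For $r$ small, (C2) then bounds $(\bc^k-\bc^L)\cdot\bz_\kappa'$ from below by a positive constant. Thus $(v_k-v_L)(\ov\bz)$ is strictly increasing near $y_1$, and $\ov\bz$ enters $C_k$ immediately. The two pairs therefore coincide up to $y_2$. The same argument at $y_2$ proves the claim.

The convergence is uniform in $\ba$ because $A^k$ is compact. Finally $\bz(y_0)\in C_R$, so $\bS_\kappa(y_0)\to\bc^R$ and $\bq_\kappa(y_0)\to\wt\bq$. We conclude with~\eqref{eq:near}.
\end{proof}

\subsection{Matching}\label{ssec:match}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
By Lemma~\ref{lem:far}, the third piece reaches $\bs^+$ if $\wt\bq_\kappa=\bg_R(\wt\ba_\kappa)$. This is the equation $\bF_\kappa(\ba)=0$, where
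$$
\bF_\kappa(\ba)=\Big(P+\frac1\kappa P^\perp\Big)\big(\wt\bq_\kappa-\bg_R(\wt\ba_\kappa)\big).
$$
Since $P^\perp\bq^L=P^\perp\bq^R$, formulas~\eqref{eq:g} and~\eqref{eq:perp} give
$$
P^\perp\bF_\kappa(\ba)=-\frac1{\sqrt\pi}P^\perp\big(\bbM_L\ba+\bbM_R\wt\ba_\kappa\big)+O(\kappa).
$$
By Lemma~\ref{lem:cross}, $\bF_\kappa$ converges to the map $\bF_0$ of~\eqref{eq:F0}, uniformly on $A^k$ and uniformly in $(\bs^-,\bs^+)\in\Oo$. By Lemma~\ref{lem:nondeg}, the Brouwer degree of $\bF_0$ on $A^k$ at $0$ is $\pm1$. So $\bF_\kappa$ has a zero in $A^k$ when $\kappa$ is small.

For this zero, we must check that the two outer pieces solve~\eqref{eq:zq} with $\Phi=\Phi_\kappa$. Let $y\le-y_0$ and $j\ne L$. The point $\bz_\kappa(-y_0)$ stays in a compact subset of $C_L$. By~\eqref{eq:straight} and (C3), there is $c>0$ such that
$$
(v_L-v_j)(\bz_\kappa(y))\ge c\,(1+I(y)).
$$
The quadratic parts of $u_L$ and $u_j$ are at most $C\kappa^2(1+I(y))^2\le C'\kappa(1+I(y))$. Thus $u_L-u_j>2\kappa$ for small $\kappa$, and $\Phi_\kappa=u_L$ near $\bz_\kappa(y)$. In the same way, (C3) with $\wt\bq=\bq^R$ shows that $\Phi_\kappa=u_R$ near $\bz_\kappa(y)$ for $y\ge y_0$.

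So $(\bz_\kappa,\bq_\kappa)$ solves the smooth first order system~\eqref{eq:zq} on $\R$. The function $\bS^k=\nabla\Phi_\kappa(\bz_\kappa)$ is a profile from $\bs^-$ to $\bs^+$ for $\Pi_1=\Phi_\kappa^*$, and its range is relatively compact in $U$. The broken lines of type $k$ lie in $C_k$ at $y=\xi$, so $\bS^k(\xi)=\bc^k+O(\kappa^2)$. Hence $\bS^a\ne\bS^b$.
\end{proof}

\subsection{Insertion into a given energy, and stability}\label{ssec:insert}

We can now prove the statements of Theorem~\ref{thm:main} that concern profiles.

\begin{proof}[Proof of (i)]
Let $\Lambda$ be the affine function tangent to $\Pi_0$ at $\bs_\star$. Near $\bs_\star$,
$$
c_0|\bs-\bs_\star|^2\le\Pi_0-\Lambda\le C_0|\bs-\bs_\star|^2,\qquad|\nabla\Pi_0-\nabla\Lambda|\le C_0|\bs-\bs_\star|
$$
for some positive constants $c_0,C_0$. Let $B\subset\Do$ be a closed ball with center $\bs_\star$ on which these bounds hold, and whose radius $r$ satisfies $(C_0+1)r\le\delta$. Set $h=c_0r^2/8$. Let $U\subset B$ be a concentric open ball on which $\Pi_0-\Lambda\le h/2$. Take $\Pi_1$ and $\Oo$ from Proposition~\ref{prop:smooth}. Choose $\vartheta>0$ such that $\vartheta|\Pi_1|\le h/8$ and $\vartheta|\nabla\Pi_1|\le r$ on $B$, and set
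$$
\Pi_2=\Lambda+h+\vartheta\,\Pi_1 .
$$
Then $\Pi_2-\Pi_0\ge3h/8$ in $U$, while $\Pi_0-\Pi_2\ge7h/8$ for $r/2\le|\bs-\bs_\star|\le r$. Define
$$
\Pi=\max\nolimits_{h/8}(\Pi_0,\Pi_2)\ \text{ in }B,\qquad\Pi=\Pi_0\ \text{ outside }B .
$$
This function is smooth and equals $\Pi_2$ in $U$. Its Hessian is bounded from below by a convex combination of $D^2\Pi_0$ and $D^2\Pi_2$, so $\Pi$ is admissible. Its gradient is a convex combination of $\nabla\Pi_0$ and $\nabla\Pi_2$, which gives~\eqref{eq:close}. If $\bS$ is a profile for $\Pi_1$ with values in $U$, then $\bS(y/\sqrt\vartheta)$ is a profile for $\Pi$. So (i) holds for every $(\bs^-,\bs^+)\in\Oo$.
\end{proof}

\begin{proof}[Proof that (i) persists under perturbation]
Write the differential equation in~\eqref{eq:profile} as
$$
\bS'=-\bbD(\bS)^{-1}\bq,\qquad\bq'=-\frac y2\,\bbD(\bS)^{-1}\bq .
$$
Consider the data $(\bS(0),\bq(0))\in\R^{2N}$ that produce a profile with relatively compact range in the interior of $B$. By Lemma~\ref{lem:tail}, they form an open set, on which the map
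$$
\Sigma:(\bS(0),\bq(0))\longmapsto(\bS(-\infty),\bS(+\infty))
$$
is smooth. By Sard's theorem, $\Oo$ contains a regular value of $\Sigma$. We take it as the pair $(\bs^-,\bs^+)$ of Theorem~\ref{thm:main}. Then $\Sigma$ is a diffeomorphism on each of two small disjoint closed balls centered at the data of the two profiles.

The perturbations allowed in (iii) change $\bbD^{-1}$ little in $C^0(B)$. By Lemma~\ref{lem:tail}, the perturbed map is defined and continuous on both balls, and it is uniformly close to $\Sigma$. Its degree on each ball is therefore $\pm1$ at every point close to $(\bs^-,\bs^+)$. This gives two distinct profiles, again with relatively compact range in the interior of $B$.
\end{proof}

\section{Non-uniqueness in a bounded medium}\label{sec:bounded}

\subsection{Localization of a profile}

Cutting off a profile near the boundary creates an error of size $e^{-\gamma/t}$. The equation amplifies errors by at most a power of $t$, so the cut-off can be corrected.

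\begin{prop}\label{prop:glue}
Let $\bS$ be a profile whose range is relatively compact in the interior of a closed ball $B\subset\Do$. There exist $T,C,\gamma>0$ and a smooth solution $\bs:[-1,1]\times(0,T]\to B$ of~\eqref{eq:1D}, with $\p_x\bs=0$ at $x=\pm1$, such that
\begin{equation}\label{eq:glue}
\big\|\bs(\cdot,t)-\bS(\cdot/\sqrt t)\big\|_{H^1(-1,1)}\le Ce^{-\gamma/t}.
\end{equation}
\end{prop}

\begin{proof}
Here $t\le1$, $\|\cdot\|$ is the norm of $L^2(-1,1)$, and the constants $C,\gamma>0$ may change from line to line. By Lemma~\ref{lem:tail}, $\bS-\bs^\pm$, $\bS'$, and $\bS''$ have Gaussian decay at $\pm\infty$. Let $\chi\in C_c^\infty((-1,1);[0,1])$ be equal to $1$ near $0$. With $\bs^0$ as in~\eqref{eq:riemann}, set
$$
\hat\bs(x,t)=\chi(x)\,\bS(x/\sqrt t)+(1-\chi(x))\,\bs^0(x).
$$
This function takes its values in a compact subset of the interior of $B$, and
$$
|\hat\bs_x|\le\frac C{\sqrt t},\qquad|\hat\bs_{xx}|+|\hat\bs_t|\le\frac Ct,\qquad\big|\hat\bs_t-(\bbD(\hat\bs)\hat\bs_x)_x\big|\le Ce^{-\gamma/t}.
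$$

We use Amann's theorem~\cite{Am90}, which applies because $\bbD$ is smooth with positive eigenvalues in $\Do$. For each $H^1$ datum with values in $\Do$, the Neumann problem for~\eqref{eq:1D} has a maximal solution that is continuous in $H^1$ and smooth after the initial time. It continues as long as it remains bounded in $H^1$ with values in a compact subset of $\Do$. Let $\bs$ be the solution with $\bs(t_0)=\hat\bs(t_0)$ for some $t_0>0$, and let $\bu=\bs-\hat\bs$.

Set $\bbA=D^2\Pi(\hat\bs)$. Since $\bbA\bbD(\hat\bs)=\bbA\bbM(\hat\bs)\bbA$, there are $\nu,\eta>0$ such that $|\bu|\le\eta$ implies $\bs\in B$ and $\bzeta\cdot\bbA\bbD(\bs)\bzeta\ge\nu|\bzeta|^2$ for all $\bzeta$. As long as $\|\bu\|_\infty\le\eta$, we have $\bu_t=\bbD(\bs)\bu_{xx}+\br$ with
$$
|\br|\le C\Big(\frac{|\bu|}t+\frac{|\bu_x|}{\sqrt t}+|\bu_x|^2+e^{-\gamma/t}\Big).
$$
Consider
$$
\Nn(t)=\frac{\|\bu\|^2}t+\int_{-1}^1\bu_x\cdot\bbA\bu_x\d x .
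$$
Since $\bu_x=0$ at $x=\pm1$,
$$
\Nn'\le\frac2t\|\bu\|\,\|\bu_t\|+\int_{-1}^1\Big(\bu_x\cdot\bbA_t\bu_x-2(\bbA\bu_{xx}+\bbA_x\bu_x)\cdot\bu_t\Big)\d x .
$$
We have $|\bbA_x|\le C/\sqrt t$ and $|\bbA_t|\le C/t$. Young's inequality gives
$$
\Nn'+\nu\|\bu_{xx}\|^2\le\frac Ct\Nn+C\int_{-1}^1|\bu_x|^4\d x+Ce^{-\gamma/t}.
$$
An integration by parts shows that $\int|\bu_x|^4\le9\|\bu\|_\infty^2\|\bu_{xx}\|^2$. After decreasing $\eta$, we obtain
$$
\Nn'+\frac\nu2\|\bu_{xx}\|^2\le\frac Ct\Nn+Ce^{-\gamma/t}.
$$
As $\Nn(t_0)=0$, it follows that
$$
\Nn(t)\le C\int_0^t\Big(\frac t{t'}\Big)^Ce^{-\gamma/t'}\d t'\le C'e^{-\gamma/(2t)} .
$$
The constants do not depend on $t_0$, and $\|\bu\|_\infty^2\le C\|\bu\|_{H^1}^2\le C\Nn$. So there is $T>0$, independent of $t_0$, such that the solution exists on $[t_0,T]$ with $\|\bu\|_\infty\le\eta/2$.

Extend $\bu$ by $0$ for $t<t_0$. It is bounded in $L^\infty(H^1)\cap L^2(H^2)\cap H^1(L^2)$, hence in a H\"older space on $[-1,1]\times[0,T]$. As $t_0\to0$, a subsequence converges uniformly, and weakly in these spaces. The limit provides a solution of the Neumann problem that satisfies~\eqref{eq:glue}. It is H\"older continuous for $t>0$, so it is smooth there by linear parabolic regularity.
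\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:glue} to the two profiles of \S\ref{ssec:insert}, for the original data or for the perturbed ones. By~\eqref{eq:glue}, the two solutions are distinct on every interval $(0,T')$, both converge to $\bs^0$ in $L^1$ as $t\to0$, and $\|\p_x\bs\|^2\le C/\sqrt t$. For each of them, set
$$
\bq=-\bbM(\bs)\p_x\bpi(\bs),\qquad p_0=\int_0^x\frac{{\bf 1}\cdot\bq}{\lambda_0(\bs)}\d x',\qquad p_i=p_0+\pi_i(\bs).
$$
Then $p_i\in L^2((0,T);H^1)$, and \eqref{eq:darcy}, \eqref{eq:capi}, and the no-flux conditions hold classically for $t>0$. The weak formulation and~\eqref{eq:EDE} follow by integrating from a time $t_1>0$ and letting $t_1\to0$. For $d\ge2$, we regard $\bs$ and $p_i$ as functions of $(x_1,t)$ only.
\end{proof}

\subsection{Weak--strong uniqueness}

In the rest of this section, $d=1$, $\lambda_i=s_i/\mu_i$, and $\Pi$ is regular. The next lemma identifies the limit of the scheme from the smooth data $\bs^k(t_0)$. Its proof is the usual relative entropy argument, as in~\cite{LM22,GHJ26}.

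\begin{lem}\label{lem:WS}
Let $\ov\bs:[-1,1]\times[0,T]\to\Do$ be a smooth solution of the Neumann problem for~\eqref{eq:1D}. Every weak solution $\bs$ with datum $\ov\bs(0)$ equals $\ov\bs$.
\end{lem}

\begin{proof}
Summing the weak formulations shows that the total flux vanishes. So $\bs$ solves~\eqref{eq:1D} weakly, where $\bbM_{ij}=\lambda_i\delta_{ij}-\lambda_i\lambda_j/\sum_{l=0}^N\lambda_l$ is now smooth on all of $\Delta$. Since $\bpi^{-1}$ is Lipschitz, $\bs\in L^2(H^1)$, and $\p_t\bs\in L^2((H^1)')$. Write $\bz=\bpi(\bs)$, $\ov\bz=\bpi(\ov\bs)$, and $\bu=\bs-\ov\bs$.

The function $H(\bs)=\sum_{i=0}^N\mu_is_i\log s_i$ satisfies $D^2H=\bbG$ in $\Do$. Apply the chain rule to $(s_i+\eta)\log(s_i+\eta)$ and let $\eta\to0$. Since $\p_xs_i=0$ a.e. on $\{s_i=0\}$, we get
$$
\frac{\rm d}{{\rm d}t}\int H(\bs)\d x=-\sum_{i=0}^N\int\p_xs_i\,\p_xp_i\d x=-\int\bs_x\cdot\bz_x\d x .
$$
Let $\Hh=\int\big(H(\bs)-H(\ov\bs)-\nabla H(\ov\bs)\cdot\bu\big)\d x$, so that $\Hh\ge c\|\bu\|^2$. Set $\ov\bbG=\bbG(\ov\bs)$ and $\ov\bbM=\bbM(\ov\bs)$. The two equations give
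\begin{align*}
\Hh'&=\int\Big(-\bs_x\cdot\bz_x+\ov\bbG\,\ov\bs_x\cdot\bbM(\bs)\bz_x+(\ov\bbG\bu)_x\cdot\ov\bbM\,\ov\bz_x\Big)\d x\\
&=\int\Big(-\bu_x\cdot(\bz-\ov\bz)_x+\ov\bs_x\cdot\ov\bbG\big(\bbM(\bs)-\ov\bbM\big)(\bz-\ov\bz)_x\Big)\d x\\
&\quad+\int\Big(\ov\bs_x\cdot\ov\bbG\big(\bbM(\bs)-\ov\bbM\big)\ov\bz_x+D^3H(\ov\bs)\big[\ov\bs_x,\bu,\ov\bbM\,\ov\bz_x\big]\Big)\d x .
\end{align*}
We have $\ov\bbG(\bbM(\bs)-\ov\bbM)=-D\bbG(\ov\bs)[\bu]\,\ov\bbM+O(|\bu|^2)$, and $D\bbG=D^3H$ is symmetric. So the last integrand is $O(|\bu|^2)$. Moreover, $(\bz-\ov\bz)_x=D^2\Pi(\bs)\bu_x+O(|\bu|)$. The uniform convexity of $\Pi$ and Young's inequality give $\Hh'\le C\|\bu\|^2\le C\Hh$. Since $\Hh(0)=0$, we conclude that $\bu=0$.
\end{proof}

\subsection{A continuum of minimizing movements}

We use two facts from~\cite{CGM17}, where a constant porosity can be scaled out. First, each step~\eqref{eq:JKO} has a unique minimizer \cite[Proposition 2.1]{CGM17}. Second, if $\tau_m\to0$ and $\bs^0_m\to\bs^0$ as in Definition~\ref{Def:GMM}, then a subsequence of $J_{\tau_m}[\bs^0_m]$ converges in $L^1(Q)$ to a weak solution with datum $\bs^0$. For $\bs^0_m=\bs^0$, this is \cite[Theorem 1.2]{CGM17}. The proof given there also covers varying data. Indeed, its a priori estimates do not depend on the datum, which enters the passage to the limit only as the value of the interpolant at $t=0$.

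\begin{proof}[Proof of Theorem~\ref{thm:JKO}]
Decrease $T$ so that $\bs^a$ and $\bs^b$ are defined up to time $2T$, and let $t_m\downarrow0$ with $t_m\le T$. By the second fact and Lemma~\ref{lem:WS}, $J_\tau[\bs^k(t_m)]$ converges to $\bs^k(t_m+\cdot)$ as $\tau\to0$. Choose $\tau_m\le1/m$ such that
$$
\big\|J_{\tau_m}[\bs^k(t_m)]-\bs^k(t_m+\cdot)\big\|_{L^1(Q)}\le\frac1m,\qquad k=a,b .
$$
Since $\bs^k$ is continuous with values in $L^1$ and conserves the phase volumes, $\bs^a$ and $\bs^b$ are generalized minimizing movements.

For $\theta\in[0,1]$, let $\bs^0_{m,\theta}=\theta\bs^a(t_m)+(1-\theta)\bs^b(t_m)$. These data converge to $\bs^0$ in $L^1$, uniformly in $\theta$. The configurations with given phase volumes form a weakly compact set, on which $\bW$ is weakly continuous and $\Ee$ is weakly lower semicontinuous. As the minimizer in~\eqref{eq:JKO} is unique, the map $\bs^{n-1}\mapsto\bs^n$ is weakly continuous. Set
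$$
\mathcal L(\bs)=\iint_Q\bs\cdot(\bs^a-\bs^b)\d x\d t .
$$
Then $\theta\mapsto\mathcal L(J_{\tau_m}[\bs^0_{m,\theta}])$ is continuous. Its values at $0$ and $1$ converge to $\mathcal L(\bs^b)$ and $\mathcal L(\bs^a)$, and $\mathcal L(\bs^b)<\mathcal L(\bs^a)$.

Let $l$ lie strictly between these two numbers. For large $m$, there is $\theta_m$ such that $\mathcal L(J_{\tau_m}[\bs^0_{m,\theta_m}])=l$. By the second fact, a subsequence converges to a generalized minimizing movement $\bs$ with datum $\bs^0$ and $\mathcal L(\bs)=l$. Different values of $l$ give different solutions.
\end{proof}

\appendix

\section{Gaussian tails of profiles}\label{app:tail}

Let $D\subset\R^N$ be open and let $\bbA,\bbB:D\to\R^{N\times N}$ be smooth. We consider
\begin{equation}\label{eq:tail}
\bw'=-\bbA(\bw)\bq,\qquad\bq'=-\frac y2\,\bbB(\bw)\bq
\end{equation}
for $y\ge0$. The half-line $y\le0$ reduces to this one through $(y,\bq)\mapsto(-y,-\bq)$.

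\begin{lem}\label{lem:tail}
Assume that a solution of~\eqref{eq:tail} on $[0,\infty)$ satisfies $\bw(y)\to\bw_\infty\in D$, and that $\bbB(\bw_\infty)$ is diagonalizable with positive eigenvalues. There exist $C,\gamma>0$ and a compact neighborhood $K$ of its initial value with the following properties.
\begin{enumerate}[(a)]
\item For data in $K$ and smooth coefficients uniformly close to $(\bbA,\bbB)$, the solution is global, $|\bq|\le Ce^{-\gamma y^2}$, and $\bw$ has a limit. In the uniform norm on $[0,\infty)$, $\bw$ depends continuously on the data. It converges to the unperturbed solution, uniformly over $K$, when the coefficients tend to $(\bbA,\bbB)$.
\item Let the coefficients depend smoothly on a parameter $\kappa$ and equal $(\bbA,\bbB)$ at $\kappa=0$. For small $\kappa$, the limit $\bw(\infty)$ is a smooth function of $\kappa$ and of the data. The first derivatives of $\bq$ with respect to them are bounded by $Ce^{-\gamma y^2}$.
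\end{enumerate}
\end{lem}

\begin{proof}
Use a scalar product in which an eigenbasis of $\bbB(\bw_\infty)$ is orthonormal. There are $\gamma>0$ and a closed ball $D_0\subset D$ centered at $\bw_\infty$ on which $\langle\bbB\bzeta,\bzeta\rangle\ge4\gamma|\bzeta|^2$, also for nearby coefficients. As long as $\bw$ stays in $D_0$ after a time $y_\star$,
$$
|\bq(y)|\le|\bq(y_\star)|\,e^{-\gamma(y^2-y_\star^2)},\qquad|\bw(y)-\bw(y_\star)|\le C|\bq(y_\star)|,
$$
with $C$ independent of $y_\star$. In particular, $\bq\to0$ along the given solution. We can therefore fix $y_\star$ so large that $|\bw(y_\star)-\bw_\infty|+C|\bq(y_\star)|$ is less than half the radius of $D_0$. By continuous dependence on $[0,y_\star]$, the same holds for nearby data and coefficients. These solutions never leave $D_0$ after $y_\star$. The uniform Gaussian bound and continuous dependence on bounded intervals give (a).

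Let $(\dot\bw,\dot\bq)$ be a derivative of the solution with respect to $\kappa$ or the data. For $y\ge y_\star$,
$$
|\dot\bw|'\le C|\dot\bq|+C|\bq|(1+|\dot\bw|),\qquad|\dot\bq|'\le-2\gamma y|\dot\bq|+Cy|\bq|(1+|\dot\bw|).
$$
For $0<\gamma'<\gamma$, the logarithmic derivative of $1+|\dot\bw|+e^{\gamma'y^2}|\dot\bq|$ is thus bounded from above by an integrable function. So $\dot\bw$ is bounded, and $\dot\bq$ and $\dot\bw'$ are $O(e^{-\gamma'y^2})$. Higher derivatives solve the same linear system, with sources that have Gaussian decay by induction, and they obey similar bounds. We may therefore differentiate $\bw(\infty)=\bw(0)+\int_0^\infty\bw'\d y$ under the integral sign any number of times. This proves (b), with $\gamma'$ in place of $\gamma$.
\end{proof}

\end{document}
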